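\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Qn{\smallskip\noindent\textbf{Q: }}
\newcommand\Ar{\smallskip\noindent\textbf{A: }}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Ft{\mathbb F_2}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\braket[2]{\langle#1\,|\,#2\rangle}
\newcommand\qef{\hfill$\triangleleft$}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Op}{Op}

\title[Wigner's quasidistribution]{Wigner's quasidistribution\\ and finitely many marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every state of a quantum particle, there are quasidistributions with correct marginals in $N$ equally spaced directions and with negative mass $o(N)$, and every such sequence converges to Wigner's function. The bound $o(N)$ can be neither relaxed nor tightened. The worst-case negative mass needed for $N$ marginals is exactly $1/2$ for $N=3$, and is $N-2-o(1)$ for almost all choices of $N$ directions.
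\end{abstract}

\maketitle

\begin{quote}\raggedleft\small\it
Negative energies and probabilities should not be considered as nonsense.\\[4pt]
--- Paul Dirac, Bakerian Lecture \cite{Dirac}
\end{quote}

\section{Introduction}

In 1932, Wigner found a function on phase space whose two marginals are the distributions of position $X$ and momentum $P$ \cite{Wigner}. In 1987, Bertrand and Bertrand singled it out by its marginals in all directions \cite{Bertrand}. Blass and Gurevich proved such a characterization for smooth, compactly supported wave functions \cite{BG}. In 2022, Blass, Gurevich and Volberg stated it for all states: Wigner's is the only quasidistribution that reproduces the distribution of every $aX+bP$ \cite{BGV}.

That theorem has two limitations. It uses a continuum of marginals. And its existence half requires Wigner's function to be integrable, which fails in some states, as we recall in \S\ref{sub:wigner}.

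Here we prove a characterization that uses finitely many marginals at a time and holds in every state. Ask for correct marginals in $N$ equally spaced directions, and let $N$ grow.
\begin{itemize}
\item In every state, this can be done with negative mass $o(N)$.
\item However it is done with negative mass $o(N)$, the resulting quasidistributions converge to Wigner's function.
\item If negative mass $cN$ is allowed, for any $c>0$, then other limits occur.
\item If any particular rate in $o(N)$ is demanded, then existence fails in most states, in the sense of Baire category.
\end{itemize}
This is Theorem~\ref{thm:main}. Its last clause depends on knowing how much negative mass a single state can force. For any $N\ge3$ directions, we show that the supremum over states lies between $(N-2)/2$ and $N-2$ (Theorem~\ref{thm:all}). For three directions it is exactly $1/2$. For almost all choices of directions it is $N-2$, up to an error smaller than every power of $1/N$ (Theorem~\ref{thm:generic}).

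It is known that finitely many marginals can rule out a nonnegative distribution; see Kot et al.\ \cite{Kot} and, for two degrees of freedom, Auberson et al.\ \cite{AMRS}. The closest quantitative work that we know concerns Tsirelson's test \cite{Tsirelson}, which examines the signs of three combinations of $X$ and $P$. By the bounds of Zaw and Scarani \cite{ZS}, the largest negative mass that this test can certify lies between $0.128$ and $0.193$. Minimizing the total variation of a signed measure with given marginals is an established way to measure contextuality \cite{BDKO}. Estimates for probability measures that share finitely many marginals were given by Khalfin and Klebanov \cite{KK}. We credit further ideas where they are used.

\bigskip\noindent\textbf{Q (a reader): }
How can a characterization hold in a state where Wigner's function does not even define a measure?

\Ar The function is always a tempered distribution. The approximations are honest signed measures, and they converge to it on test functions.

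\Qn Must the approximations come from some formula, say one that is linear in the density operator?

\Ar No. You may choose them after seeing the state, in any way you like. That freedom is the main difficulty in the lower bounds.

\section{Preliminaries}

\subsection{Quasidistributions, and marginals}

A \emph{quasidistribution} is a finite real Borel measure $Q$ on the phase space $\R^2$ with total mass 1. We write $|Q|$ for its variation and $\|Q\|=|Q|(\R^2)$. Its negative mass is $(\|Q\|-1)/2$.

A \emph{state} is a unit vector $\psi\in L^2(\R)$. We take $\hbar=1$. For $u=(a,b)$, put
\[ \ell_u(x,p)=ax+bp,\qquad Z_u=aX+bP. \]
Let $\mu^\psi_u$ be the probability distribution of the self-adjoint operator $Z_u$ in state $\psi$, given by the spectral theorem. For any two states,
\begin{equation}\label{lip}
\|\mu_u^\psi-\mu_u^\phi\|\le 2\|\psi-\phi\|.
\end{equation}

A \emph{direction} is an element $\theta$ of the circle $\R/\pi\Z$. We identify it with the line spanned by $u_\theta=(\cos\theta,\sin\theta)$. For a nonempty set $\Theta$ of directions, $\gap(\Theta)$ is the supremum of the lengths of arcs that miss $\Theta$. So $\gap(\Theta)=\pi/N$ for $N$ equally spaced directions, and $\gap(\Theta)=0$ for dense $\Theta$.

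\begin{definition}
A quasidistribution $Q$ is \emph{correct on $\Theta$} in state $\psi$ if the pushforward $(\ell_u)_*Q$ equals $\mu_u^\psi$ for every nonzero $u$ whose direction is in $\Theta$. For finite $\Theta$, put
\[
\kappa(\psi,\Theta)=\inf\{\|Q\|: Q\text{ is correct on $\Theta$ in state }\psi\}
\]
and $K(\Theta)=\sup_\psi\kappa(\psi,\Theta)$. \qef
\end{definition}

It suffices to check correctness for one vector $u$ in each direction.

\subsection{Weyl operators, and Wigner's function}\label{sub:wigner}

The following facts can be found in \cite[Chapters 1 and 2]{Folland}. The unitary operators $U(u)=e^{iZ_u}$ satisfy
\begin{equation}\label{weyl}
U(u)U(v)=e^{-i[u,v]/2}\,U(u+v),
\end{equation}
where $[(a,b),(a',b')]=ab'-a'b$. Put $\chi_\psi(u)=\braket\psi{U(u)\psi}$. Then $t\mapsto\chi_\psi(tu)$ is the characteristic function of $\mu_u^\psi$. Hence $Q$ is correct on $\Theta$ if and only if
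\begin{equation}\label{correct}
\int e^{i\ell_u}\,dQ=\chi_\psi(u)\qquad\text{for all }u\in\textstyle\bigcup_{\theta\in\Theta}\R u_\theta .
\end{equation}

Wigner's function is
\[
w_\psi(x,p)=\frac1{2\pi}\int\psi^*\Big(x+\frac\gamma2\Big)\,\psi\Big(x-\frac\gamma2\Big)\,e^{i\gamma p}\,d\gamma .
\]
It is real, bounded and continuous. By a \emph{test function} we mean a Schwartz function. If $\psi$ is a test function, then so is $w_\psi$. A test function $f$ on $\R^2$ can be written as $f=\int\tilde f(u)e^{i\ell_u}du$ with a test function $\tilde f$, and then
\begin{equation}\label{pairing}
\int f\,w_\psi=\int\tilde f(u)\,\chi_\psi(u)\,du .
\end{equation}
So if $w_\psi$ is integrable, then $w_\psi\,dx\,dp$ is correct in all directions. The states with integrable $w_\psi$ are those in Feichtinger's algebra, a proper subspace of $L^2(\R)$.

\smallskip\noindent{\tt Example:}
Let $\psi$ be the indicator function of $[0,1]$. For $0<x<1$ and $d=\min(x,1-x)$ we get $w_\psi(x,p)=\sin(2dp)/(\pi p)$. The positive and negative parts both have infinite integral, so $w_\psi$ defines no signed measure. \qef

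\smallskip
If $F=\int e^{i\ell_u}dm(u)$ for a finite complex measure $m$, then its Weyl operator is $\Op(F)=\int U(u)\,dm(u)$. We use the Calder\'on--Vaillancourt theorem in the following form \cite[Chapter~2]{Folland}: there are absolute constants $C_0,k_0$ such that, for smooth $F$,
\begin{equation}\label{cv}
\|\Op(F)\|\le C_0\max_{|\alpha|\le k_0}\ \sup|\partial^\alpha F|.
\end{equation}

\section{Back-projection, and stability theorem}

We begin with a quantitative form of uniqueness. The proof discretizes the filtered back-projection formula of tomography.

\begin{theorem}[Stability]\label{thm:stable}
For every test function $f$ on $\R^2$ there is a constant $C_f$ with the following property. If $Q$ is correct on a nonempty set $\Theta$ in a state $\psi$, then
\[
\Big|\int f\,dQ-\int f\,w_\psi\Big|\le C_f\,\gap(\Theta)\,\|Q\|.
\]
\end{theorem}

\begin{proof}
For every $\eps>0$, the set $\Theta$ has a finite subset with gap at most $\gap(\Theta)+\eps$. So we may assume that $\Theta$ is finite. List it as $\theta_1<\dots<\theta_N$, with $\theta_N<\theta_{N+1}=\theta_1+\pi$. Put
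\[
g(\theta,s)=\int_\R|t|\,\tilde f(tu_\theta)\,e^{its}\,dt,\qquad
G_f(\theta,z)=g\big(\theta,\ell_{u_\theta}(z)\big).
\]
The function $G_f$ is $\pi$-periodic in $\theta$, and polar coordinates give $f(z)=\int_0^\pi G_f(\theta,z)\,d\theta$. We claim that
\[
V_f=\sup_z\int_0^\pi|\partial_\theta G_f(\theta,z)|\,d\theta<\infty .
\]

The derivative $\partial_\theta g$ is bounded. The function $t|t|\tilde f(tu_\theta)$ and its first two $t$-derivatives are bounded in $L^1(dt)$, uniformly in $\theta$. Two integrations by parts give $|\partial_sg|\le C/(1+s^2)$. For fixed $z$, the function $s(\theta)=\ell_{u_\theta}(z)$ is a sinusoid, so $[0,\pi]$ splits into at most two intervals on which it is monotone. Therefore
\[
\int_0^\pi|\partial_\theta G_f|\,d\theta
\le\pi\sup|\partial_\theta g|+C\int_0^\pi\frac{|s'(\theta)|}{1+s(\theta)^2}\,d\theta
\le\pi\sup|\partial_\theta g|+2\pi C,
\]
which proves the claim.

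Consider the Riemann sum $F(z)=\sum_j(\theta_{j+1}-\theta_j)\,G_f(\theta_j,z)$. Since $\partial_z^\alpha G_f=G_{\partial^\alpha f}$, we have
\begin{equation}\label{riemann}
\sup|\partial^\alpha(f-F)|\le V_{\partial^\alpha f}\,\gap(\Theta)\qquad\text{for all }\alpha .
\end{equation}
Furthermore, $F=\int e^{i\ell_u}dm(u)$ for a finite measure $m$ carried by the lines $\R u_{\theta_j}$. By \eqref{correct}, $\int F\,dQ=\braket\psi{\Op(F)\psi}$. By \eqref{pairing}, $\int fw_\psi=\braket\psi{\Op(f)\psi}$. Hence
\[
\int f\,dQ-\int f\,w_\psi=\int(f-F)\,dQ-\braket\psi{\Op(f-F)\psi}.
\]
Now use \eqref{riemann}, \eqref{cv} and $\|Q\|\ge1$.
\end{proof}

\section{Corrections, and upper bounds}

\noindent{\tt Proviso.}
When $\Theta=\{\theta_1,\dots,\theta_N\}$ is finite, we choose a nonzero vector $u_j$ in each direction and abbreviate $\ell_{u_j}$ and $\mu^\psi_{u_j}$ to $\ell_j$ and $\mu_j$. \qef

\smallskip
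Errors in the marginals can be corrected one direction at a time, almost entirely outside any given bounded set.

\begin{lemma}\label{lem:correct}
Let $\nu_1,\dots,\nu_N$ be finite real measures on $\R$, each of total mass $0$. Let $B\subset\R^2$ be a bounded Borel set and $\eps>0$. There is a real measure $D$ on $\R^2$ such that $(\ell_j)_*D=\nu_j$ for all $j$ and
\[
\|D\|\le\sum_j\|\nu_j\|+\eps,\qquad |D|(B)\le\eps .
\]
\end{lemma}

\begin{proof}
Choose vectors $y_j$ and $v_j\ne0$ with $\ell_j(y_j)=1$ and $\ell_j(v_j)=0$. Let $\gamma_T$ be the uniform distribution on $[-T,T]$. Let $D_j$ be the pushforward of $\nu_j\otimes\gamma_T$ along $(s,t)\mapsto sy_j+tv_j$. Then $(\ell_j)_*D_j=\nu_j$ and $\|D_j\|=\|\nu_j\|$. Also $|D_j|(B)\to0$ as $T\to\infty$.

Let $k\ne j$, and put $c=\ell_k(y_j)$ and $T'=T|\ell_k(v_j)|>0$. Since $\nu_j$ has mass $0$,
\[
(\ell_k)_*D_j=\int\big(\gamma_{T'}(\,\cdot-cs)-\gamma_{T'}\big)\,d\nu_j(s).
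\]
The norm of this measure is at most $\int\min(2,|cs|/T')\,d|\nu_j|(s)$, which tends to $0$ as $T\to\infty$.

So for large $T$ the measure $D'=\sum_jD_j$ satisfies $|D'|(B)\le\eps/2$, and the residuals $\nu_k-(\ell_k)_*D'$ have norms summing to at most $\eps/4$. The residuals again have mass $0$. Repeat the construction on them, making the successive sums of residual norms at most $\eps/8,\eps/16,\dots$. The later rounds contribute total norm at most $\eps/2$. Let $D$ be the sum of all rounds.
\end{proof}

\begin{proposition}\label{prp:upper}
Let $\Theta$ range over sets of $N\ge2$ directions.
\begin{enumerate}
\item $K(\Theta)\le2N-3$.
\item $|\kappa(\psi,\Theta)-\kappa(\phi,\Theta)|\le2N\|\psi-\phi\|$ for all states $\psi,\phi$.
\item For each state $\psi$, we have $\sup_\Theta\kappa(\psi,\Theta)=o(N)$ as $N\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Q_0$ be the probability measure under which $\ell_1,\ell_2$ are independent with distributions $\mu_1,\mu_2$. Apply Lemma~\ref{lem:correct} to $\nu_j=\mu_j-(\ell_j)_*Q_0$. Two of these measures vanish, and the others have norm at most $2$. So $Q_0+D$ is correct and has norm at most $1+2(N-2)+\eps$.

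(2) Apply Lemma~\ref{lem:correct} to $\nu_j=\mu^\psi_{u_j}-\mu^\phi_{u_j}$ and use \eqref{lip}.

(3) If the state $\phi$ is a test function, then (2) gives
\[ \kappa(\psi,\Theta)\le\|w_\phi\|_{L^1}+2N\|\psi-\phi\|. \]
Such states $\phi$ come arbitrarily close to $\psi$.
\end{proof}

\Qn Clause (1) uses no quantum mechanics. Is it any good?

\Ar For large $N$ it is almost exactly right, as we will see in \S\ref{sec:generic}. For $N=3$ it gives $3$, and quantum mechanics does better.

\begin{proposition}\label{prp:three}
For any three directions and any state, there is a correct quasidistribution $Q$ with $\|Q\|\le2$.
\end{proposition}

\begin{proof}
Scale the vectors $u_j$ so that $u_1+u_2+u_3=0$. The map $(\ell_1,\ell_2,\ell_3)$ identifies phase space with the set of real triples of sum $0$.

First we recall why $\chi_\psi^2$ is positive definite; this is a case of the positivity of convolutions of states \cite{Werner}. By \eqref{weyl},
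\begin{align*}
\braket{U(v)\psi}{U(u)\psi}&=e^{-i[u,v]/2}\,\chi_\psi(u-v),\\
\braket{U(-u)\psi}{U(-v)\psi}&=e^{i[u,v]/2}\,\chi_\psi(u-v).
\end{align*}
Both kernels are positive semidefinite. By Schur's product theorem, so is their product $\chi_\psi(u-v)^2$. By Bochner's theorem, there is a random point $z$ with characteristic function $\chi_\psi^2$. Each $\ell_j(z)$ has distribution $\mu_j*\mu_j$.

For each $j$, given $z$, draw a pair $(x_j,x_j')$ from the conditional distribution of $\mu_j\otimes\mu_j$ given that the sum is $\ell_j(z)$. Then $x_j$ and $x_j'$ both have distribution $\mu_j$, and $\sum_j(x_j+x_j')=0$ almost surely. Put
\[
y_1=-x_2'-x_3',\qquad y_2=-x_1'-x_3,\qquad y_3=-x_1-x_2 .
\]
Each of the four random triples
\[
(y_1,x_2',x_3'),\qquad(x_1',y_2,x_3),\qquad(x_1,x_2,y_3),\qquad(y_1,y_2,y_3)
\]
has sum $0$, so it is a random point of phase space. Let $Q_1,\dots,Q_4$ be their distributions, and let
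\[ Q=\tfrac12(Q_1+Q_2+Q_3-Q_4). \]
In the $j$th marginal of $Q$, the two copies of the distribution of $y_j$ cancel, and $\mu_j$ remains.
\end{proof}

\section{Grid states, and lower bounds}

The lower bounds come from superpositions of widely separated Gaussians, modeled on the grid states of Gottesman, Kitaev and Preskill \cite{GKP}. In these states, many Weyl operators have almost definite values. Contradictions among the values of Weyl operators were used by Massar and Pironio \cite{MP}. Asadian et al.\ \cite{Asadian} used large displacements to approximate prescribed commutation relations with one degree of freedom. The next lemma converts such approximations into an exact statement about point masses.

For a countable abelian group $\Lambda$, let $\widehat\Lambda$ be its compact, metrizable group of characters.

\begin{lemma}\label{lem:transfer}
Let $\Theta=\{\theta_1,\dots,\theta_N\}$ with $N\ge2$. Let $\Lambda$ be a countable torsion-free abelian group with subgroups $H_1,\dots,H_N$. Suppose that a function $s:\Lambda\to\{\pm1\}$ and homomorphisms $\iota_n:\Lambda\to\R^2$ satisfy
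\begin{itemize}
\item[(i)] $\iota_n(H_j)\subseteq\R u_{\theta_j}$ for all $n,j$,
\item[(ii)] $|\iota_nu|\to\infty$ for every $u\ne0$,
\item[(iii)] $e^{i[\iota_nu,\iota_nv]/2}\to s(u)s(v)s(u+v)$ for all $u,v$.
\end{itemize}
Then the restriction $e_j$ of $s$ to $H_j$ is a character. Furthermore, there is a real measure $Q$ on $\widehat\Lambda$, of mass $1$ and with $\|Q\|\le K(\Theta)$, whose pushforward along each restriction map $\pi_j:\widehat\Lambda\to\widehat H_j$ is the unit mass at $e_j$.
\end{lemma}

\begin{proof}
The first claim follows from (i) and (iii). Put $V_n(u)=s(u)U(\iota_nu)$. By \eqref{weyl} and (iii), $V_n(u)V_n(v)$ is $V_n(u+v)$ times a scalar that tends to $1$.

Let $g(x)=\pi^{-1/4}e^{-x^2/2}$, so that $\chi_g(u)=e^{-|u|^2/4}$. By (ii), the unit vectors $V_n(v)g$ for distinct $v$ are asymptotically orthogonal. For a finite nonempty $B\subseteq\Lambda$, put $\phi_n=|B|^{-1/2}\sum_{v\in B}V_n(v)g$. Then $\|\phi_n\|\to1$ and
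\[
\braket{\phi_n}{V_n(u)\phi_n}\longrightarrow\frac{|B\cap(B+u)|}{|B|}.
\]
Any finitely many elements $u$ generate a free abelian group. Taking for $B$ a large box in that group, we make these ratios as close to $1$ as we wish. A diagonal argument now gives, along a subsequence, states $\psi_n$ with $\chi_{\psi_n}(\iota_nu)\to s(u)$ for all $u\in\Lambda$.

Choose $Q_n$ correct on $\Theta$ in state $\psi_n$, with $\|Q_n\|\le K(\Theta)+1/n$. Push $Q_n$ forward to $\widehat\Lambda$ along the map that sends $z$ to the character $u\mapsto\exp(i\ell_{\iota_nu}(z))$. Let $Q$ be a weak-$*$ limit point of these measures. It has mass $1$ and norm at most $K(\Theta)$. For $u\in H_j$, (i) and \eqref{correct} give
\[
\int\gamma(u)\,dQ(\gamma)=\lim\chi_{\psi_n}(\iota_nu)=e_j(u).
\]
So $(\pi_j)_*Q$ has the same Fourier coefficients as the unit mass at $e_j$.
\end{proof}

\Qn What is the simplest contradiction that you get this way?

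\Ar Three signs, each certainly $-1$, whose product is $+1$ at every point of phase space. This is the pattern of Piponi's thought experiment, recounted in \cite{BG}. We stage it for all triples of directions at once, each triple on its own scale.

\begin{theorem}\label{thm:all}
For every set $\Theta$ of $N\ge3$ directions,
\[ N-1\le K(\Theta)\le2N-3 . \]
If $N=3$, then $K(\Theta)=2$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prp:upper} and~\ref{prp:three}, only the lower bound needs proof.

For each triple $T=\{i,j,k\}$ of indices, choose vectors $u_i^T,u_j^T,u_k^T$ in the corresponding directions, with sum $0$ and with $[u_i^T,u_j^T]=\pm1$. They generate a lattice $\Lambda_T$. Define $s_T(u)=1$ for $u\in2\Lambda_T$, and $s_T(u)=-1$ otherwise. Thus $s_T(au_i^T+bu_j^T)=(-1)^{a+b+ab}$, and so
\begin{equation}\label{polar}
s_T(u)s_T(v)s_T(u+v)=(-1)^{[u,v]} .
\end{equation}
Let $\Lambda$ be the external direct sum of the groups $\Lambda_T$. For $u=(u_T)\in\Lambda$, put $s(u)=\prod_Ts_T(u_T)$. Let $H_j=\bigoplus_{T\ni j}\Z u_j^T$.

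Fix $n$ and an order of the triples. We choose scales $t_T\ge n$, one after another, from the set
\[ \Sigma=\{\sqrt{2\pi(2m+1)}:m=0,1,2,\dots\}. \]
For every earlier triple $T'$, we require that $t_T>nt_{T'}$ and that
\begin{equation}\label{cross}
\big|e^{it_Tt_{T'}[u,v]/2}-1\big|<1/n
\end{equation}
for $u,v$ in fixed bases of $\Lambda_T,\Lambda_{T'}$. This is possible. By Dirichlet's theorem on simultaneous approximation, arbitrarily large real numbers $t_T$ satisfy these finitely many conditions with $1/(2n)$ in place of $1/n$. Since the gaps of $\Sigma$ tend to $0$, we can move a large solution into $\Sigma$.

Put $\iota_nu=\sum_Tt_Tu_T$, where the scales depend on $n$. Condition (i) of Lemma~\ref{lem:transfer} is clear. Condition (ii) holds because the last nonzero component of $u$ dominates the sum. For (iii), expand $[\iota_nu,\iota_nv]$. The terms with $T\ne T'$ contribute factors tending to $1$, by \eqref{cross}. The term with $T=T'$ contributes $(-1)^{[u_T,v_T]}$, because $t_T\in\Sigma$. Now (iii) follows from \eqref{polar}.

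Let $Q$ be the measure given by the lemma, and let $A_j=\pi_j^{-1}(e_j)$, so that $Q(A_j)=1$. No character $\gamma$ lies in three of these sets. Indeed, if $\gamma\in A_i\cap A_j\cap A_k$ and $T=\{i,j,k\}$, then
\[ 1=\gamma(u_i^T+u_j^T+u_k^T)=(-1)^3 . \]
Hence the function $\sum_j\mathbf 1_{A_j}-1$ takes values in $[-1,1]$. Its integral with respect to $Q$ is $N-1$, so $\|Q\|\ge N-1$.
\end{proof}

\section{Generic directions}\label{sec:generic}

Call $\Theta$ \emph{generic} if it consists of the directions of vectors $(1,a_1),\dots,(1,a_N)$, where $a_1,\dots,a_N$ are algebraically independent over $\mathbb Q$. Almost every $N$-tuple of directions is generic. We show that in this case the upper bound $2N-3$ is nearly attained.

Let $R\subset\R$ be the ring generated by the $a_j$ and the inverses of the differences $a_i-a_j$ with $i\ne j$. By algebraic independence, $\bar R=R/2R$ is the analogous subring of the field $\Ft(a_1,\dots,a_N)$ of rational functions. Write the character group $E=\widehat R$ additively. It is an $R$-module under $(c\xi)(r)=\xi(cr)$. Define
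\[ \pi_j:E^2\to E,\qquad\pi_j(\xi,\zeta)=\xi+a_j\zeta . \]

\begin{lemma}\label{lem:model}
For generic $\Theta$, there are $e_1,\dots,e_N\in E$ and a real measure $Q$ on $E^2$ such that
\begin{enumerate}
\item $2e_j=0$, and $e_1,\dots,e_N$ are linearly independent over $\bar R$,
\item $Q$ has mass $1$, $\|Q\|\le K(\Theta)$, and $(\pi_j)_*Q$ is the unit mass at $e_j$ for each $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the nonzero elements of $\bar R$ as $c_1,c_2,\dots$. Each set $\{c_nr^2:r\in\bar R\}$ is infinite. So we can successively choose $r_n$ such that the elements $c_nr_n^2$ are linearly independent over $\Ft$. Let $\lambda:\bar R\to\Ft$ be an additive map that equals $1$ on all of them. We regard $\lambda$ also as a map on $R$.

There are numbers $t_n\to+\infty$ such that $e^{it_nc/2}\to(-1)^{\lambda(c)}$ for all $c\in R$. To see this, apply Kronecker's approximation theorem to a basis of each finitely generated subgroup of $R$, and diagonalize.

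Apply Lemma~\ref{lem:transfer} with
\begin{gather*}
\Lambda=R^2,\qquad H_j=\{(r,a_jr):r\in R\},\\
s(r,q)=(-1)^{\lambda(rq)},\qquad\iota_n(r,q)=\sqrt{t_n}\,(r,q).
\end{gather*}
Conditions (i) and (ii) are clear. For $u=(r,q)$ and $v=(r',q')$, both sides of (iii) have the limit $(-1)^{\lambda(rq'+r'q)}$. Identify $\widehat\Lambda$ with $E^2$, and $H_j$ with $R$. Then the restriction maps are the maps $\pi_j$ above, and $e_j(r)=(-1)^{\lambda(a_jr^2)}$. This proves (2) and $2e_j=0$.

For $b_1,\dots,b_N\in\bar R$, the character $\sum_jb_je_j$ is $r\mapsto(-1)^{\lambda(cr^2)}$, where $c=\sum_ja_jb_j^2$. If this character is trivial, then $c=0$ by the choice of $\lambda$. Squares have derivative $0$ in characteristic $2$, so $b_j^2=\partial c/\partial a_j=0$ for each $j$.
\end{proof}

We now treat $E^2$ as a plane. A \emph{line of direction $j$} is a set $\pi_j^{-1}(c)$. Lines $\pi_i^{-1}(c)$ and $\pi_j^{-1}(c')$ of different directions meet in exactly one point, given by
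\[ \zeta=(a_i-a_j)^{-1}(c-c'),\qquad\xi=c-a_i\zeta . \]
Put $L_j=\pi_j^{-1}(e_j)$. Then $Q(L_j)=1$, and $Q(L)=0$ for every line $L$ other than $L_1,\dots,L_N$. The points $L_i\cap L_j$ with $i\ne j$ are the \emph{vertices}.

For $S\subseteq\{1,\dots,N\}$, let $R_S\subseteq\bar R$ be the subring generated by the $a_i$ with $i\in S$ and the inverses of their differences. Let $E_S=\bigoplus_{i\in S}R_Se_i$. A point is \emph{over $S$} if it lies in $E_S^2$. A line $\pi_j^{-1}(c)$ is \emph{over $S$} if $j\in S$ and $c\in E_S$.

\begin{lemma}\label{lem:geometry}\mbox{}
\begin{enumerate}
\item Lines of different directions, over $S$ and $S'$, meet in a point over $S\cup S'$. The line of direction $j$ through a point over $S$ is over $S\cup\{j\}$.
\item If two distinct points, over $S$ and $S'$, lie on one line of direction $j$, then $j\in S\cup S'$.
\item If a point over $S$ lies on $L_j$, then $j\in S$.
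\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) follows from the formulas above. For (2), let $(\xi,\zeta)\in E_{S\cup S'}^2$ be the difference of the points, so that $\xi+a_j\zeta=0$. If $j\notin S\cup S'$, then $1$ and $a_j$ are linearly independent over $R_{S\cup S'}$. Comparing the coefficients of each $e_i$ gives $\xi=\zeta=0$, a contradiction. For (3), if $z$ is over $S$ and $j\notin S$, then the coefficient of $e_j$ in $\pi_jz$ is $0$.
\end{proof}

\begin{theorem}\label{thm:generic}
For every positive integer $r$ there is a constant $C_r$ such that, for every generic set $\Theta$ of $N\ge3$ directions,
\[ 2N-3-C_rN^{-r}\le K(\Theta)\le2N-3 . \]
\end{theorem}

\begin{proof}
Put $k=r+2$, $\tau=1/(N-2)$ and $I=[-\tau,1]$. Define
\[
s_m=2^{m+1}-2,\qquad\eta_1=1,\qquad\eta_{m+1}=\frac{s_{m+1}\,\eta_m}{N-s_m}.
\]
For fixed $m$ we have $\eta_m=O(N^{1-m})$. By enlarging $C_r$, we may assume that $N$ is so large that $N>s_k$ and
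\begin{equation}\label{small}
\sum_{m=2}^{k-1}\frac{\eta_m}{N-s_m}\le\tau .
\end{equation}

For $m=1,\dots,k$ we construct a finite family of lines with real weights. Let $G_m(z)$ be the total weight of the lines of the $m$th family that pass through $z$. We maintain three properties.
\begin{itemize}
\item[(a)] Every line of the family is over a set of at most $s_m/2$ indices and has weight in $I$. Each $L_j$ has weight $1$.
\item[(b)] Every value of $G_m$ is within distance $\eta_m$ of $I$.
\item[(c)] If $m\ge2$, then $G_m=1$ at every vertex.
\end{itemize}
The first family consists of the lines $L_j$. By Lemma~\ref{lem:geometry}(3), no three of them meet. So $G_1$ is $2$ at the vertices and is $0$ or $1$ elsewhere.

Given the $m$th family, call a point $y$ a \emph{hub} if $G_m(y)\notin I$. By (a), a hub lies on at least two lines of the family. So there are finitely many hubs, and each hub $y$ is over a set $S_y$ of exactly $s_m$ indices. Let $c_y$ be the number of least absolute value with $G_m(y)+c_y\in I$. Thus $|c_y|\le\eta_m$. For each $j\notin S_y$, add the weight $c_y/(N-s_m)$ to the line of direction $j$ through $y$, and call that line a \emph{spoke} of $y$. This defines the next family.

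We check (a). The new spokes are over sets of $s_m+1=s_{m+1}/2$ indices. By Lemma~\ref{lem:geometry}(3), no spoke is one of the lines $L_j$. By Lemma~\ref{lem:geometry}(2), a line cannot be a spoke of two different points, even at different steps. At the first step, the hubs are the vertices, and their spokes get weight $-\tau$. By (c), vertices are never hubs again, so those weights do not change. Any other spoke has total weight at most $\tau$ in absolute value, by \eqref{small}.

We check (b). If $z$ lies on at most one line of the new family, then $G_{m+1}(z)\in I$ by (a). Otherwise $z$ is over a set $S$ of at most $s_{m+1}$ indices. Put $c_z=0$ if $z$ is not a hub. The spokes of $z$ at this step contribute $c_z$ to the value at $z$. If a spoke of another hub passes through $z$, then its direction is in $S$, by Lemma~\ref{lem:geometry}(2). Only one line of each direction passes through $z$. Therefore
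\[
\big|G_{m+1}(z)-\big(G_m(z)+c_z\big)\big|\le\frac{s_{m+1}\,\eta_m}{N-s_m}=\eta_{m+1},
\]
and $G_m(z)+c_z\in I$.

We check (c). For the vertex $z=L_i\cap L_j$, we may take $S=\{i,j\}$ in the preceding argument. The lines through $z$ in these two directions are $L_i$ and $L_j$, which are not spokes. So $G_{m+1}(z)=G_m(z)+c_z=1$.

The construction is complete. By (a), $\int G_k\,dQ=N$. By (b), the function $2G_k-(1-\tau)$ is bounded in absolute value by $1+\tau+2\eta_k$. Its integral is $2N-1+\tau=(2N-3)(1+\tau)$. Hence
\[
K(\Theta)\ge\|Q\|\ge\frac{(2N-3)(1+\tau)}{1+\tau+2\eta_k}\ge2N-3-4N\eta_k ,
\]
and $N\eta_k=O(N^{-r})$.
\end{proof}

\Qn Equally spaced directions are not generic. What is $K(\Theta)$ for them?

\Ar For $N\ge4$ we know only the bounds of Theorem~\ref{thm:all}, and we do not know whether $K(\Theta)$ depends on anything but $N$. The linear lower bound is all that the characterization theorem needs.

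\section{Characterization theorem}

For each $N\ge3$, fix a set $\Theta_N$ of $N$ directions, with $\gap(\Theta_N)=O(1/N)$. Equally spaced directions are an example. A sequence $(Q_N)$ of quasidistributions is \emph{correct} in state $\psi$ if each $Q_N$ is correct on $\Theta_N$. Convergence below means convergence on every test function.

\begin{theorem}\label{thm:main}
In every state $\psi$ in $L^2(\R)$,
\begin{enumerate}
\item there is a correct sequence with $\|Q_N\|=o(N)$, and
\item every correct sequence with $\|Q_N\|=o(N)$ converges to Wigner's function $w_\psi$.
\end{enumerate}
The bound $o(N)$ is optimal for both claims:
\begin{enumerate}\setcounter{enumi}{2}
\item In every state and for every $c>0$, some correct sequence with $\limsup\|Q_N\|/N\le c$ converges to a limit other than $w_\psi$.
\item For any positive numbers $\eps_N\to0$, the states that have a correct sequence with $\|Q_N\|=O(\eps_NN)$ form a meager subset of the unit sphere of $L^2(\R)$.
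\end{enumerate}
\end{theorem}

\begin{proof}
Clause (1) follows from Proposition~\ref{prp:upper}(3). Clause (2) follows from Theorem~\ref{thm:stable}.

For (3), let $(Q_N)$ be as in (1). Let $\Delta$ be the difference of the unit masses at two distinct points of phase space. By Lemma~\ref{lem:correct}, there is a measure $D_N$ with the same marginals as $\Delta$ on $\Theta_N$, such that $\|D_N\|\le2N+1$ and $|D_N|(\{|z|\le N\})\le1/N$. For every test function $f$,
\[
\Big|\int f\,dD_N\Big|\le\frac{\sup|f|}N+(2N+1)\sup_{|z|>N}|f(z)|\longrightarrow0 .
\]
So $Q_N+\frac c2(\Delta-D_N)$ is a correct sequence with norms at most $cN+o(N)$, and it converges to $w_\psi+\frac c2\Delta$.

For (4), the states in question lie in the union of the sets
\[
M_k=\{\psi:\kappa(\psi,\Theta_N)\le k\eps_NN\text{ for all }N\},\qquad k=1,2,\dots
\]
These sets are closed by Proposition~\ref{prp:upper}(2). It remains to show that they have empty interior.

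Suppose that $M_k$ contains all states within distance $2t$ of a state $\psi$, where $0<t<1$. For an arbitrary state $\phi$, put $n_\pm=\|\psi\pm t\phi\|$ and $\psi_\pm=(\psi\pm t\phi)/n_\pm$. Then $\psi_\pm\in M_k$. The parallelogram identity gives $n_+^2+n_-^2=2+2t^2$ and, for every $u$,
\[
2t^2\mu_u^\phi=n_+^2\mu_u^{\psi_+}+n_-^2\mu_u^{\psi_-}-2\mu_u^\psi .
\]
Take the same linear combination of quasidistributions that are correct in the states $\psi_+,\psi_-,\psi$, and divide by $2t^2$. The result is correct in state $\phi$, so $\kappa(\phi,\Theta_N)\le3k\eps_NN/t^2$. Since $\phi$ is arbitrary, Theorem~\ref{thm:all} yields
\[ N-1\le K(\Theta_N)\le3k\eps_NN/t^2\qquad\text{for all }N, \]
which contradicts $\eps_N\to0$.
\end{proof}

The negative volume of Wigner's function is a standard indicator of nonclassicality \cite{KZ}. It is the limit of the negative masses that finitely many marginals force.

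\begin{corollary}
In every state, $\lim_N\kappa(\psi,\Theta_N)=\int|w_\psi|$, where the value $\infty$ is allowed.
\end{corollary}

\begin{proof}
Choose a correct sequence with $\|Q_N\|\le\kappa(\psi,\Theta_N)+1/N$. Its norms are $o(N)$, so it converges to $w_\psi$. Hence $|\int fw_\psi|\le\liminf\kappa(\psi,\Theta_N)$ for every test function $f$ with $|f|\le1$. It follows that $\int|w_\psi|\le\liminf\kappa(\psi,\Theta_N)$. Conversely, if $w_\psi$ is integrable, then it is correct on every $\Theta_N$, so $\kappa(\psi,\Theta_N)\le\int|w_\psi|$.
\end{proof}

\Qn Could you avoid the limit by choosing one clever set of directions, large enough for uniqueness and small enough for existence?

\Ar No such set exists. In the next corollary, clause (2) is the classical Cram\'er--Wold argument and gives the exact form of the theorem in \cite{BGV}. Clause (1) is what rules out your proposal.

\begin{corollary}
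Let $\Theta$ be a nonempty set of directions.
\begin{enumerate}
\item Every state has a quasidistribution correct on $\Theta$ if and only if $\Theta$ is finite. If $\Theta$ is infinite, then the states that have one form a meager set.
\item If $\Theta$ is dense, then a quasidistribution correct on $\Theta$ exists exactly when $w_\psi$ is integrable, and it is then $w_\psi\,dx\,dp$. If $\Theta$ is not dense, then a quasidistribution correct on $\Theta$ is never unique.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For finite $\Theta$, use Proposition~\ref{prp:upper}(1), adding a direction if there is only one. For infinite $\Theta$, choose $N$-element subsets of $\Theta$ and apply Theorem~\ref{thm:main}(4) to them with $\eps_N=1/N$. The proof of that clause did not use the assumption on gaps.

(2) For dense $\Theta$, Theorem~\ref{thm:stable} shows that a correct $Q$ equals $w_\psi$ as a distribution. So $w_\psi$ is integrable. The converse was noted in \S\ref{sub:wigner}. If $\Theta$ is not dense, choose a real, even test function $\tilde h\ne0$ that vanishes on all the lines $\R u_\theta$ with $\theta\in\Theta$. Then $h=\int\tilde h(u)e^{i\ell_u}du$ is a nonzero real test function. By \eqref{correct}, adding $h\,dx\,dp$ preserves correctness on $\Theta$.
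\end{proof}

\end{document}
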